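\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\est}{e_{\mathrm{st}}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{On the Euler number of a pencil of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\rightarrow C$ be a relatively minimal fibration by abelian
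varieties over a curve. We give a formula for the Euler number of an
arbitrary fibre, which shows that it is never negative. It follows
that a Calabi-Yau threefold containing an abelian surface has
$h^{1,1}\geq h^{2,1}$. For Calabi-Yau threefolds with canonical
singularities fibred by principally polarized abelian surfaces, we
prove the sharp bounds $0\leq\est(X)\leq 544$ on the stringy Euler
number.
\end{abstract}

\section{Introduction}

It is not known which integers occur as Euler numbers of Calabi-Yau
threefolds. For fibred threefolds the problem of bounding the Euler
number goes back at least to Hunt~\cite{hunt}. When the fibres are
abelian surfaces, Engel, Filipazzi, Greer, Mauri, and
Svaldi~\cite{efgms} recently proved birational boundedness, so only
finitely many values occur. Their theorem does not determine the range
of these values, or their sign. The familiar examples, such as the fibre
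products of Schoen~\cite{schoen} and the threefolds of Gross and
Popescu~\cite{gp}, have non-negative Euler number. In this article we
prove that this is always so, and we find the optimal upper bound when
the fibres are principally polarized.

The Euler number of a fibration by abelian varieties over a curve is
the sum of the Euler numbers of its singular fibres. For an elliptic
surface these are non-negative, by Kodaira's list. In higher dimensions
a singular fibre can have many non-reduced components and much odd
cohomology, and we make no attempt to classify the possibilities.
We instead pass to a cyclic cover of the base, over which the family has a
toroidal model $Y$ with an action of the covering group $G$. We show
that the Euler number of the original fibre is
$$\frac{1}{|G|}\sum_{g,h\in G}\ \sum_{\sigma}
w_{\sigma}\,e\big(Y_{\sigma}^{g,h}\big),$$
where the $Y_{\sigma}$ are the strata of the central fibre of $Y$, the
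superscript denotes the common fixed locus, and the weights $w_{\sigma}$ are
positive. Every stratum is a torsor under a semi-abelian variety, so every
term is non-negative (Theorem~\ref{local}). This holds in all
dimensions and for all polarizations, and multiple fibres are allowed.
In particular, a Calabi-Yau threefold with negative Euler number
contains no abelian surface (Theorem~\ref{sign}).

The proof combines two known tools. The first is Batyrev's stringy
Euler number, together with his formula for a finite
quotient~\cite{batyrev}. The second is the construction of degenerating
abelian varieties due to Mumford~\cite{mumford} and
Nakamura~\cite{nakamura}; finite group actions on such models were
studied by K\"unnemann~\cite{kunnemann}. The closest earlier work that
we know is that of Halle and Nicaise~\cite{hn}, who used equivariant
models of this kind to study the motivic zeta function of an abelian
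variety.

For a Calabi-Yau threefold we can also bound the terms of the formula
from above, by counting the zeros of a cusp form along the base. This
use of Igusa's form $\chi_{10}$ is classical for pencils of genus two
curves, and Fu, Wang, and Zheng~\cite{fwz} have applied it to
hyperk\"ahler fourfolds. For a principal polarization we obtain the
bound $544$ (Theorem~\ref{principal}). It is attained by a threefold
with canonical singularities, and there is a smooth example with Euler
number $540$. For a polarization of type $(1,d)$ we prove only the
weaker bound $1440d$ (Theorem~\ref{general}). We do not obtain an
explicit upper bound independent of $d$.

\section{Stringy Euler numbers}

We work over $\C$ and write $e$ for the topological Euler number.

\begin{dfn}
A {\em minimal abelian fibration} is a morphism $f:X\rightarrow C$ from a
normal projective variety with log terminal singularities onto a smooth
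curve, such that the general fibre is an abelian variety and $K_X$ is
nef on every fibre.
\end{dfn}

Let $n$ be the dimension of the fibres. A multiple of $K_X$ is linearly
equivalent to a divisor supported in fibres. By Zariski's lemma this
divisor is a rational combination of whole fibres. Hence some multiple of
$K_X$ is trivial near any given fibre.

Let $Z$ be a normal variety and $B$ a $\Q$-divisor, not necessarily
effective, with $K_Z+B$ a $\Q$-Cartier divisor. On a log resolution
$\rho:Z'\rightarrow Z$ write
$$K_{Z'}=\rho^*(K_Z+B)+\sum_i(a_i-1)E_i,$$
and suppose that all the log discrepancies $a_i$ are positive. Let
$E_I^{\circ}$ be the set of points that lie on $E_i$ exactly when $i\in I$.
For a closed subset $W\subset Z$, put
$$\est(Z,B;W)=\sum_I\frac{e(E_I^{\circ}\cap\rho^{-1}W)}{\prod_{i\in I}a_i}.$$
This number does not depend on the resolution~\cite{batyrev}. For a
minimal abelian fibration and a point $p\in C$ we abbreviate
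$$e_p=\est(X,0;X_p),\qquad \est(X)=\est(X,0;X).$$
When $X$ is smooth these are $e(X_p)$ and $e(X)$. Since abelian
varieties have Euler number zero,
\begin{equation}\label{sum}
\est(X)=\sum_{p\in C}e_p.
\end{equation}

Our toroidal models will be analytic, so we note two properties in that
setting. The defining sum is unchanged by blowing up a smooth centre
having normal crossings with the $E_i$. By weak factorization for compact
complex manifolds~\cite[Theorem 0.3.1]{akmw}, we may therefore compute $e_p$
on any pair $(Z,B)$ which is proper over $C$, crepant bimeromorphic
to $X$, and equal to $X$ away from the fibre over $p$. Secondly,
$\est(Z,B;Z_p)$ is the integral, with respect to Euler number, of the
function $z\mapsto\est(Z,B;z)$. Canonical resolutions commute with local
analytic isomorphisms~\cite{bm}, so this function can be computed in a
local algebraic model. We need only one such model, for which the answer
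is a special case of Batyrev's formula.

\begin{lem}\label{toric}
Let $K$ be a finite group of diagonal matrices acting on $\C^k$, and let
$a_1,\ldots,a_k$ be positive rational numbers. Let $B$ be the divisor on
$Z=\C^k/K$ for which $K_Z+B$ pulls back to
$K_{\C^k}+\sum(1-a_i)\{z_i=0\}$. Then
$$\est(Z,B;0)=\frac{|K|}{a_1\cdots a_k}.$$
\end{lem}

\begin{prf}
The variety $Z$ is toric. It is defined by the positive orthant and a
lattice containing $\Z^k$ with index $|K|$. The log discrepancy of a toric
divisor is the value of $\psi(x)=\sum a_ix_i$ on its primitive vector.
Take a toric resolution. The fibre over $0$ is a union of orbits and
contains all the fixed points, and only the fixed points contribute. The
fixed point of a cone with generators $v_1,\ldots,v_k$ contributes
$1/\prod\psi(v_i)$. This is $k!$ times the lattice volume of the part of
that cone on which $\psi\leq 1$. Summing over the cones gives the result.
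\end{prf}

\section{Toroidal models}

Fix $p\in C$ and a coordinate $s$ centred at $p$. Make a base change
$s=t^m$ after which the monodromy is unipotent and there is a local
section. Over the punctured $t$-disc we then have a family $\mathcal A$
of abelian varieties. The cyclic group $G$ of order $m$ acts freely on
$\mathcal A$, with quotient the original family. Each element acts by
a group isomorphism followed by translation by a meromorphic section.

We recall the standard compactification of $\mathcal A$
(see~\cite{mumford,nakamura} and~\cite[Chapter I]{amrt}). Over the whole
disc there is a family $\mathcal S$ of semi-abelian varieties, which is an
extension of a smooth family of abelian varieties by a torus $(\C^*)^r$.
We write $A_0$ for the abelian part of $\mathcal S_0$, and
$N\cong\Z^r$ for the cocharacter lattice of the torus. Over the punctured disc
$$\mathcal A=\mathcal S/L,$$
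where $L\cong\Z^r$ is a group of meromorphic sections. Taking orders
of vanishing in $t$ embeds $L$ in $N$ with finite index. Put $\T=N_{\R}/L$.

Meromorphic sections of $\mathcal A$ lift to $\mathcal S$, and so do
group isomorphisms. The lifts of the elements of $G$ therefore form an
extension $\Gamma$ of $G$ by $L$, which acts on $N_{\R}$ by integral
affine maps. Choose a $\Gamma$-invariant locally finite rational
triangulation of $N_{\R}$ such that
\begin{itemize}
\item the cone over each simplex, placed at height one, is regular for
the lattice $N\oplus\Z$;
\item an element of $\Gamma$ which preserves a simplex fixes it pointwise.
\end{itemize}
To find one, start with the Voronoi decomposition of $N$ for an invariant
rational inner product. Take its barycentric subdivision, and then
resolve the cones equivariantly.

The resulting fan defines a partial compactification of
$\mathcal S|_{t\neq0}$. Its quotient by $L$ is a complex manifold $Y$,
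proper over the disc, on which $G$ acts. The reduced central fibre has normal
crossings, and its strata $Y_{\sigma}$ correspond to the simplices
$\sigma$ of $\T$. If $\sigma$ has dimension $j$ then $j+1$ branches
meet along $Y_{\sigma}$. Their multiplicities are the heights of the
primitive generators of the cone over $\sigma$, and we write $N_{\sigma}$
for the product of these multiplicities. The stratum $Y_{\sigma}$ is a torsor under
a semi-abelian variety. As representations of the stabilizer of $\sigma$,
\begin{equation}\label{homology}
H_1(Y_{\sigma},\Q)\cong H_1(A_0,\Q)\oplus N_{\Q}/\langle\sigma\rangle,
\end{equation}
where $\langle\sigma\rangle$ is the linear subspace parallel to $\sigma$.

Let $\omega$ be a generator of the invariant relative $n$-forms on
$\mathcal S$. Then $(dt/t)\wedge\omega$ generates
$K_Y+(Y_0)_{\mathrm{red}}$. A generator of $kK_X$ near $X_p$ pulls back
to a meromorphic function of $t$ times the $k$th power of this form. Up
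to a unit we may write the pull-back as
\begin{equation}\label{threshold}
\Big(t^{mc}\,\frac{dt}{t}\wedge\omega\Big)^{\otimes k}
\end{equation}
for a rational number $c$. Along a component of $Y_0$ of multiplicity
$N_i$, the log discrepancy of this form is $mcN_i$. Since $X$ is log
terminal, $c>0$.

\section{The Euler number of a singular fibre}

\begin{lem}\label{orbifold}
We have
$$e_p=\frac1m\sum_{g,h\in G}\ \sum_{\sigma}
\frac{e\big(Y_{\sigma}^{g,h}\big)}{(mc)^{\dim\sigma+1}N_{\sigma}}.$$
\end{lem}

\begin{prf}
Replace a neighbourhood of $X_p$ by $Y/G$, and call the result $Z$. The
form~(\ref{threshold}) determines a divisor $B$ supported on $Z_p$ for
which $(Z,B)$ is crepant to $X$. Let $y\in Y_{\sigma}$. Its stabilizer
$G_y$ preserves each branch of $Y_0$ through $y$. We can therefore choose
coordinates in which $G_y$ is diagonal and the branches are coordinate
hyperplanes. By Lemma~\ref{toric}, the local stringy Euler number at the
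image of $y$ is
$$\frac{|G_y|}{(mc)^{\dim\sigma+1}N_{\sigma}}.$$
The orbit of $y$ has $m/|G_y|$ points. To integrate over $Z_p$ we may
thus multiply by $|G_y|/m$ and integrate over $Y_0$. Finally,
$|G_y|^2$ is the number of pairs $(g,h)$ which fix $y$.
\end{prf}

The linear part of an element $\gamma\in G$ acts on $A_0$ and $N$. Let
$j(\gamma)$ be the rank of the invariant lattice $N^{\gamma}$, and put
$$D(\gamma)=\det\big(1-\gamma\ \big|\ H_1(A_0,\Q)\oplus
N_{\Q}/N_{\Q}^{\gamma}\big).$$
A real matrix of finite order has no real eigenvalue greater than one,
so $D(\gamma)\geq0$. The fixed locus $\T^{\gamma}$ is a subcomplex of $\T$.
It is either empty or a union of parallel tori of dimension $j(\gamma)$.

\begin{thm}\label{local}
Let $X\rightarrow C$ be a minimal abelian fibration and let $p\in C$. Then
\begin{equation}\label{formula}
e_p=\frac1m\sum_{g,h\in G}\frac{D(\gamma)}{(mc)^{j(\gamma)+1}}
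\sum_{\substack{\sigma\subset\T^{\gamma}\\ \dim\sigma=j(\gamma)}}
\frac1{N_{\sigma}},
\end{equation}
where $\gamma$ denotes a generator of the subgroup $\langle g,h\rangle$.
In particular $e_p\geq0$. The inequality is strict if and only if some
element of $G$ has a fixed point on $\T$ and no non-zero invariant vector
in $H_1(A_0,\Q)$.
\end{thm}

\begin{prf}
The set $Y_{\sigma}^{g,h}=Y_{\sigma}^{\gamma}$ is empty unless
$\sigma\subset\T^{\gamma}$. Suppose that $\sigma\subset\T^{\gamma}$.
Since $\gamma$ has finite order, $e(Y_{\sigma}^{\gamma})$ is its Lefschetz
number on $Y_{\sigma}$. The cohomology of $Y_{\sigma}$ is an exterior
algebra on classes of degree one, and hence
$$e(Y_{\sigma}^{\gamma})=\det\big(1-\gamma\ \big|\ H_1(Y_{\sigma},\Q)\big).$$
By~(\ref{homology}), this vanishes if $\dim\sigma<j(\gamma)$ and equals
$D(\gamma)$ otherwise. Now apply Lemma~\ref{orbifold}.
\end{prf}

We will also need a version of the formula which does not mention the
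triangulation. Let $H$ be the cyclic group of linear parts of elements
of $G$. Its order is that of the semisimple part of the monodromy around
$p$. It acts linearly on $\T$, and for $\gamma\in H$ we put
$$V(\gamma)=m^{-j(\gamma)}\,\vol(\T^{\gamma}).$$
Volume is measured by the lattice $N^{\gamma}$, and in dimension zero it
is the number of points.

\begin{lem}\label{volume}
With $\gamma$ again a generator of $\langle g,h\rangle$, we have
$$e_p\leq\frac1{|H|^2}\sum_{g,h\in H}
\frac{j(\gamma)!\,D(\gamma)\,V(\gamma)}{c^{\,j(\gamma)+1}}.$$
\end{lem}

\begin{prf}
Let $\sigma$ be a simplex of dimension $j$ occurring
in~(\ref{formula}). The cone over $\sigma$ is regular. It follows that
$j!\,\vol(\sigma)N_{\sigma}$ is the least positive height of a lattice
point in the linear span of the cone. Therefore
$1/N_{\sigma}\leq j!\,\vol(\sigma)$. The fixed locus of an affine map of
$\T$ is either empty or a translate of the fixed locus of its linear part.
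Since each pair in $H$ comes from $(m/|H|)^2$ pairs in $G$, the
inequality follows from~(\ref{formula}).
\end{prf}

\begin{exm}
Let us compare with Kodaira's list. For a fibre of type $I_k$ we have
$c=1$ and $V(1)=k$, which gives $k$. For $I_k^*$ with $k>0$ we have
$c=1/2$ and $|H|=2$. The trivial pair contributes $k$ and the other three
pairs contribute $6$ in total. For additive fibres with potentially good
reduction, write $c=1-\alpha$. The average of $D(\gamma)$ over all pairs
is as follows.
$$\begin{array}{c|cccc}
|H| & 2 & 3 & 4 & 6\\
\alpha & 1/2 & 1/3,\ 2/3 & 1/4,\ 3/4 & 1/6,\ 5/6\\ \hline
\mbox{average} & 3 & 8/3 & 9/4 & 5/3
\end{array}$$
In every case the average is $12\alpha(1-\alpha)$. Dividing by $c$ gives
the correct Euler number $12\alpha$.
\end{exm}

\begin{rmk}
Minimality is necessary, since we could otherwise blow up a curve of
large genus in a fibre. The theorem also fails over bases of dimension
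three. The Hitchin fibration for rank two Higgs bundles with fixed
determinant of odd degree on a genus two curve has smooth total space
with trivial canonical bundle, but its central fibre has Euler number
$-32$~\cite{hitchin}.
\end{rmk}

\section{Calabi-Yau threefolds}

By a Calabi-Yau threefold we mean a projective threefold $X$ with
canonical singularities, trivial canonical bundle, and $H^1(X,\OO_X)=0$.
If it is fibred by abelian surfaces then the base is $\PP^1$.

\begin{thm}\label{sign}
A Calabi-Yau threefold fibred by abelian surfaces has $\est(X)\geq0$.
A smooth Calabi-Yau threefold which contains an abelian surface has
$h^{1,1}\geq h^{2,1}$.
\end{thm}

\begin{prf}
The first statement follows from~(\ref{sum}) and Theorem~\ref{local}.
An abelian surface $A$ in a smooth Calabi-Yau threefold has trivial
normal bundle, by adjunction. Since $H^1(X,\OO_X)=0$, the linear system
$|A|$ is a pencil without base points. Its smooth members are abelian
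surfaces, so $2(h^{1,1}-h^{2,1})=e(X)\geq0$.
\end{prf}

From now on $f:X\rightarrow\PP^1$ is a Calabi-Yau threefold fibred by
abelian surfaces. At a point $p$, choose a basis $\omega_1,\omega_2$ of
the invariant relative one-forms on $\mathcal S$ consisting of
eigenvectors of $G$. There are unique numbers $\alpha_1,\alpha_2\in[0,1)$
for which the forms $s^{-\alpha_i}\omega_i$ are single-valued. Put
$\alpha_p=\alpha_1+\alpha_2$. Let $T_p$ be the monodromy around $p$ on
$H_1$ of a smooth fibre, and put
$$\delta_p=\mathrm{rank}(T_p-1)
=2\,\#\{i:\alpha_i\neq0\}+\mathrm{rank}\,N^H.$$
We drop the subscript $p$ when the point is fixed.

\begin{lem}\label{global}
At every point $c=1-\alpha$, and $s^{-\alpha}\omega$ is a local generator
of $f_*\omega_{X/\PP^1}\cong\OO(2)$. In particular $\alpha<1$. Moreover
$$\sum_p\delta_p\geq8.$$
\end{lem}

\begin{prf}
Let $\Omega$ be the holomorphic volume form. By~(\ref{threshold}), the
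local generator $\Omega/ds$ of $f_*\omega_{X/\PP^1}$ is
$s^{c-1}\omega$ up to a unit. If $c>1$ then $s^{-1}\Omega$ would be
square integrable near $X_p$, although it has a pole there. Thus
$1-c\in[0,1)$. Comparing with the single-valued form
$s^{-\alpha}\omega_1\wedge\omega_2$, we see that $\alpha-(1-c)$ is a
non-negative integer.

We have $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. The locally free sheaf
$R^1f_*\OO_X$ therefore has no cohomology, so it is $\OO(-1)^{\oplus2}$.
By Koll\'ar's theorem~\cite[Theorem 2.6]{kollar}, applied to a resolution
of $X$, this sheaf is the lower canonical extension of its restriction to
the smooth locus of $f$. In our notation this says that a polarization
identifies its dual with the bundle generated locally by the forms
$s^{-\alpha_i}\omega_i$. The determinant of this bundle and
$f_*\omega_{X/\PP^1}$ both have degree two. Hence the integers
$\alpha-(1-c)$ add up to zero, and so they all vanish.

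A resolution of $X$ has first Betti number zero. By the invariant cycle
theorem, the rank four local system formed by the homology of the smooth
fibres has no invariants. It is self-dual, so its direct image on $\PP^1$
has cohomology only in degree one. The Euler characteristic
$8-\sum\delta_p$ of that sheaf is therefore at most zero.
\end{prf}

\section{Fibre products}

The fibre product of two rational elliptic surfaces with sections has
trivial dualizing sheaf and $H^1(\OO)=0$, and its smooth fibres are
principally polarized. These threefolds were studied by
Schoen~\cite{schoen}, and in the presence of additive fibres by Kapustka and
Kapustka~\cite{kk}. If the two discriminants are disjoint, the fibre
product is smooth and has Euler number zero.

For the other extreme we use the list of extremal rational elliptic
surfaces~\cite{mp}. A rational elliptic surface with a fibre of type $I_9$
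has three further singular fibres, all of type $I_1$. One with a fibre of
type $II^*$ has either two further singular fibres of type $I_1$, or one of
type $II$.

\begin{exm}
Take the surfaces with fibres $(I_9,I_1,I_1,I_1)$ and $(II^*,I_1,I_1)$, and
place $I_9$ and $II^*$ over the same point $p$. Over a node of $I_9$ the
fibre product has local equation $xy=u^av^b$, where $a$ and $b$ are
multiplicities of components of $II^*$ and we allow $b=0$. This is a
Gorenstein toric singularity, so it is canonical. It is defined by a polygon of
normalized area $a+b$, which is therefore its stringy Euler number. The smooth
locus of $I_9$ has Euler number zero and contributes nothing. The
components of $II^*$ are projective lines whose multiplicities add up to
$30$, so
$$e_p=9\cdot2\cdot30=540.$$
We can choose the identification of the two bases so that two pairs of
$I_1$ fibres are matched as well. Each pair contributes $2$, and we obtain a
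Calabi-Yau threefold with $\est(X)=544$.

If instead the remaining singular fibres are kept apart, then
$\est(X)=540$. In this case a projective $\Q$-factorial terminalization is
smooth. Indeed it is locally toric, and at each toric fixed point the
invariant divisors belong to distinct components of the fibre. Its cones are
therefore simplicial, and a simplicial Gorenstein terminal toric threefold
is smooth.
\end{exm}

\section{Principal polarizations}

Suppose that the smooth fibres carry a principal polarization which is
invariant under monodromy. At a point $p$ it identifies $L$ with $N^{\vee}$.
The inclusion $L\subset N$ is then $mQ$, where
$Q\in\mathrm{Sym}^2N_{\Q}$ is positive definite. The period matrix has the form
$$\tau=\frac{\log s}{2\pi i}\,Q+(\mbox{holomorphic in }t).$$
Define
$$\ell_p=\min_S\,\mathrm{tr}(SQ),\qquad \nu_p=12\alpha_p+\ell_p,$$
where $S$ runs over the positive definite integer-valued quadratic forms on
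$N$. If $r=0$ then $\ell=0$, and if $r=1$ then $\ell=Q$. If $r=2$ then
$\det S\geq3/4$, so
\begin{equation}\label{det}
\det Q\leq\ell^2/3.
\end{equation}

\begin{lem}\label{degree}
We have $\sum_p\nu_p\leq24$. If equality holds and some $\ell_p$ is positive,
then every smooth fibre is a polarized product of elliptic curves.
\end{lem}

\begin{prf}
Igusa's cusp form $\chi_{10}$ has weight ten and vanishes exactly on the
locus of products~\cite{igusa}. Suppose first that the general fibre is not
a product. Then $\chi_{10}(\tau)\,\omega^{\otimes10}$ is a non-zero section of
the tenth power of $f_*\omega_{X/\PP^1}$, which has degree $20$. The Fourier
expansion of a cusp form involves only positive definite $S$. By
Lemma~\ref{global}, the order of this section at $p$ is thus at least
$10\alpha_p+\ell_p$. Hence
$$\sum_p\Big(12\alpha_p+\frac65\,\ell_p\Big)\leq24.$$

If the fibres are products we use
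$\Delta(\tau_1)\Delta(\tau_2)\,\omega^{\otimes12}$ instead, where $\Delta$ is
the elliptic discriminant. This section does not depend on the ordering of
the factors. It has $24$ zeros, and its order at $p$ is at least
$12\alpha_p+\ell_p$.
\end{prf}

Since $\alpha<1$, there are only five kinds of point:
\begin{itemize}
\item[(a)] $r=2$ and $H$ is trivial, so $\alpha=0$;
\item[(b)] $r=2$ and $H$ is generated by a reflection of $N$, so $\alpha=1/2$;
\item[(c)] $r=1$ and $H$ acts trivially on $N$;
\item[(d)] $r=1$ and $H$ acts non-trivially on $N$, so
$\alpha\in\{1/2,2/3,3/4,5/6\}$;
\item[(e)] $r=0$.
\end{itemize}
A non-trivial rotation of $N$ is excluded because it would give $\alpha=1$.
We call $p$ {\em exceptional} if it is of kind (c) with $\alpha=5/6$.

In case (c) with $\alpha=1/6$ or $5/6$, the characteristic polynomial of
$T_p$ is $(x-1)^2(x^2-x+1)$. The two factors generate the unit ideal of $\Z[x]$,
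so the integral symplectic lattice splits accordingly. It follows that
$\ell$ is then a positive integer.

\begin{lem}\label{drop}
At every point $\delta\leq\nu\leq16+\delta$.
\end{lem}

\begin{prf}
If $\alpha=0$ then $Q$ is integral, and $\ell\geq r=\delta$; when $r=2$ this
uses~(\ref{det}). Suppose that exactly one $\alpha_i$ is non-zero. Then
$\delta\leq3$, and either $\alpha\geq1/4$ or $\alpha=1/6$. In the first case
$\nu\geq3$. In the second case $\nu=2+\ell$, and $\ell\geq1$ if $\delta=3$.

Suppose that both $\alpha_i$ are non-zero. Either both are at least $1/6$, or
the eigenvalues of $T_p$ are the four primitive roots of unity of order $5$,
$8$, $10$, or $12$. In both cases $\alpha\geq1/3$, so $\nu\geq4=\delta$.

This proves the first inequality. By Lemma~\ref{global}, the points other
than $p$ now contribute at least $8-\delta_p$ to the sum in
Lemma~\ref{degree}. This gives the second inequality.
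\end{prf}

\begin{lem}\label{cases}
At an exceptional point $e_p\leq60\ell$. At any other point $e_p\leq22\nu$,
and if $\nu\leq7$ then $e_p\leq10\nu$.
\end{lem}

\begin{prf}
We apply Lemma~\ref{volume} with $c=1-\alpha$, and bound $\ell$ by
Lemma~\ref{drop}.

(a) Here $e_p\leq2\det Q\leq2\nu^2/3$ and $\nu\leq18$. Both assertions follow.

(b) Let $\gamma$ be the reflection, so that $D(\gamma)=2$. We find
$$e_p\leq4V(1)+6V(\gamma),\qquad V(1)=\det Q.$$
Let $v$ and $w$ generate the invariants of $N$ and $N^{\vee}$, with
$\iota=\langle w,v\rangle$ positive. Then $\iota$ is $1$ or $2$, and
$\T^{\gamma}$ has $2/\iota$ components. Writing $Qw=\kappa v$, we have
$V(\gamma)=2\kappa/\iota$. The Cauchy-Schwarz inequality gives
$Q\geq(\kappa/\iota)\,v\otimes v$, and hence
\begin{equation}\label{kappa}
\kappa\leq\langle w,v\rangle\,\ell.
\end{equation}
Thus $e_p\leq4\ell^2/3+12\ell$, while $\nu=6+\ell$ and $\ell\leq13$. This gives
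$e_p\leq22\nu$. If $\nu\leq7$ then $\ell\leq1$ and $e_p<14$.

(c) By the table in Section 4,
$$e_p\leq\frac{12\alpha}{1-\alpha}\,\ell.$$
For $\alpha=5/6$ this is $60\ell$. For $\alpha=3/4$ it is $36\ell$, with
$\nu=9+\ell\leq19$. For $\alpha=2/3$ it is $24\ell$, with $\nu=8+\ell\leq19$.
For smaller $\alpha$ it is at most $12\ell$. In the last three cases
$e_p\leq22\nu$. If $\nu\leq7$, then either $\alpha=1/2$ and $e_p\leq12$, or
$\alpha\leq1/3$ and $e_p\leq6\ell$.

(d) If $\alpha=1/2$ then $H$ acts trivially on $A_0$, and $e_p=0$. Otherwise
$\nu\geq8+\ell$. One quarter of the pairs in $H$ act trivially on $N$, and
for these $D\leq4$ and $V=\ell$. For the other pairs $D\leq8$ and $V=2$. Hence
$$e_p\leq\frac{\ell}{c^2}+\frac{12}{c}.$$
If $c\geq1/4$ this is at most $16\ell+48$. If $c=1/6$ it is $36\ell+72$, with
$\nu=10+\ell\leq20$. In both cases $e_p\leq22\nu$.

(e) Here $D\leq16$, so $e_p\leq16/(1-\alpha)$, while $\nu=12\alpha$. If one of
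the $\alpha_i$ vanishes then $e_p=0$. Otherwise $1/3\leq\alpha\leq11/12$,
since $T_p$ has order at most twelve. On this interval
$16/(1-\alpha)\leq264\alpha$. If $\nu\leq7$ then $e_p\leq192/5<40\leq10\nu$.
\end{prf}

\begin{thm}\label{principal}
Let $X$ be a Calabi-Yau threefold fibred by abelian surfaces which carry a
monodromy invariant principal polarization. Then
$$0\leq\est(X)\leq544,$$
and both bounds are attained.
\end{thm}

\begin{prf}
By Theorem~\ref{sign} and Section 6, only the upper bound remains to be
proved. If there is no exceptional point, Lemmas~\ref{degree}
and~\ref{cases} give $\est(X)\leq22\cdot24=528$.

An exceptional point has $\nu=10+\ell$, so there are at most two. Suppose there
are two, and let $k$ be the sum of their invariants $\ell$. Then $k\leq4$ and
$$\est(X)\leq60k+22(4-k)\leq240.$$

Now suppose that $p$ is the only exceptional point. Its invariant $\ell$ is an
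integer, and $\ell\leq9$ by Lemma~\ref{drop}. The values of $\nu$ at the other
points add up to at most $14-\ell$. If $\ell\leq6$ then
$$\est(X)\leq60\ell+22(14-\ell)\leq536.$$
If $\ell$ is $7$ or $8$ then every other point has $\nu\leq7$, so
$$\est(X)\leq60\ell+10(14-\ell)\leq540.$$

Finally let $\ell=9$. Since $\delta_p=3$, Lemmas~\ref{global} and~\ref{drop}
show that the other points contribute at least $5$ to $\sum\nu$. Thus equality
holds in Lemma~\ref{degree}, and the smooth fibres are products. At a point
whose monodromy exchanges the two factors we would have
$|\alpha_1-\alpha_2|=1/2$, and so $\nu\geq6$. This cannot happen at $p$, where
the $\alpha_i$ are $0$ and $5/6$, or at any other point, where $\nu\leq5$.

The Albanese variety of the generic fibre is therefore a product of two
elliptic curves over $\C(\PP^1)$. Their Hodge bundles are summands of
$\OO(1)^{\oplus2}$, so both define rational elliptic surfaces. At $p$ these
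have fibres of types $I_9$ and $II^*$. Another point can contribute only if
both surfaces have a singular fibre there. By the list recalled in Section 6,
there are either at most two such points, each with fibres $(I_1,I_1)$, or one
with fibres $(I_1,II)$. Cases (a) and (c) bound the contribution of such a
point by $2$ and $12/5$ respectively. Hence $\est(X)\leq540+4$.
\end{prf}

\section{Other polarizations}

For a general polarization we count zeros on an isogenous family, as is also
done in~\cite{fwz}. This costs a factor of $d$ in the volumes.

\begin{thm}\label{general}
Let $X$ be a Calabi-Yau threefold fibred by abelian surfaces which carry a
monodromy invariant polarization of type $(1,d)$. Then
$$0\leq\est(X)\leq1440d.$$
\end{thm}

\begin{prf}
After a finite base change $C'\rightarrow\PP^1$, the polarization is pulled
back from a principal one by an isogeny of degree $d$. The two families have
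the same Hodge bundle after semi-stable reduction. At a point of $C'$ over $p$,
the new family has lattices $N'\supset N$ and $L'\supset L$ with $[L':L]\leq d$.
It also has a form $Q'$, which we normalize using the coordinate $s$ at $p$.
Among the points over $p$ choose one where the invariant $\ell$ of $Q'$ is
smallest. Call this value $\ell_p$, and put $\nu_p=12\alpha_p+\ell_p$. Apply the
proof of Lemma~\ref{degree} on $C'$ and divide by the degree of the cover. This
gives $\sum\nu_p\leq24$.

We have $[N:L]\leq d\,[N':L']$. Therefore $V(1)\leq d\ell$ if $r=1$, and
$V(1)\leq d\ell^2/3$ if $r=2$.

In case (b), let $v$ and $w$ generate the invariants of $N$ and $L$, with
$w=m\kappa v$ and $\kappa>0$. The polarization embeds $L$ in $N^{\vee}$ with
index at most $d$, so $\langle w,v\rangle\leq2d$. Inequality~(\ref{kappa})
uses only that $v$ is a non-zero lattice vector, so it applies to $Q'$. It
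gives $\kappa\leq2d\ell$, and hence $V(\gamma)\leq2\kappa\leq4d\ell$.

Now repeat the computations of Lemma~\ref{cases} with these volumes, using
$\nu\leq24$. In cases (a) to (e) we obtain, respectively,
$$e_p\leq16d\ell,\qquad 48d\ell,\qquad 60d\ell,\qquad 36d\ell+72,\qquad 22\nu.$$
Each of these is at most $60d\nu$. Summing over $p$ gives the upper bound, and
the lower bound is Theorem~\ref{sign}.
\end{prf}

\begin{rmk}
By~\cite{efgms} there is a bound which does not depend on $d$, at least for
smooth simply connected $X$. We do not know whether $544$ is such a bound.
\end{rmk}

\end{document}
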